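\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem*{introconjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Ehat}{\widehat{E}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\ord}{\operatorname{ord}}

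\begin{document}

\title[Shadow lines in rank two]{Shadow lines of elliptic curves of rank two: failure of equidistribution and local congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11G05, 11G50; Secondary 11R23}
\keywords{Elliptic curves, universal norms, shadow lines, anticyclotomic $p$-adic heights}

\begin{abstract}
Let $E/\Q$ have rank two and let $p$ be an odd prime of good ordinary reduction. The universal norms from the anticyclotomic $\Zp$-extension of a suitable imaginary quadratic field $K$ span a line in $E(\Q)\otimes\Zp$, the shadow line of $K$. Balakrishnan, \c{C}iperiani, Mazur and Rubin conjectured that these lines are uniformly distributed when $p$ is not anomalous. We disprove the conjecture: at $p=5$ it fails for at least two of the three twists by $-47$ of the curves of conductor $11$. We then compute the anticyclotomic height modulo $\Zp$ as a sum of explicit local terms. At anomalous primes the formula proves, under two explicit conditions on $K$, the congruence between the shadow line and the natural line that the same authors found numerically. At primes dividing a Tamagawa number it gives a new congruence, which also occurs for curves without isogenies.
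\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $E/\Q$ be an elliptic curve of conductor $N$ and Mordell--Weil rank two, and let $p$ be an odd prime of good ordinary reduction with $E(\Q)[p]=0$. Put $M=E(\Q)\otimes\Zp$. Call an imaginary quadratic field $K$ \emph{admissible} if every prime dividing $pN$ splits in $K$ and the twist $E^K$ has analytic rank one. Let $K_\infty=\bigcup K_n$ be the anticyclotomic $\Zp$-extension of $K$, and let $V_K\subset E(K)\otimes\Qp$ be the span of the module of universal norms
\[U_K=\bigcap_{n\ge0}\mathrm N_{K_n/K}\bigl(E(K_n)\otimes\Zp\bigr).\]
By the theorems of Cornut \cite{Cornut} and Vatsal \cite{Vatsal}, $V_K$ is a line if the groups $\Sha(E/K_n)[p^\infty]$ are finite \cite[Cor.~4.4]{MR}. The sign conjecture of Mazur and Rubin \cite{MR} places this line in $E(\Q)\otimes\Qp$. Whenever $V_K$ is a line in $E(\Q)\otimes\Qp$, we say that $K$ has the \emph{shadow line} $L_K=V_K\cap M$.

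Mazur and Rubin asked how these lines are distributed as $K$ varies. Recall that $p$ is \emph{anomalous} if $p\mid\#E(\F_p)$. After extensive computations, Balakrishnan, \c{C}iperiani, Mazur and Rubin proposed the following answer \cite[\S3]{BCMR}.

\begin{introconjecture}
If $E$ has analytic rank two and $p$ is not anomalous, the shadow lines $L_K$ of the admissible fields are uniformly distributed in $M$.
\end{introconjecture}

This means that, for each $n$, the fields are shared equally among the $(p+1)p^{n-1}$ possible reductions of $L_K$ modulo $p^n$. We only use the case $n=1$.

At anomalous primes the same computations show a strong bias. Let $\Ehat(p\Zp)$ be the kernel of reduction in $E(\Qp)$, with parameter $t=-x/y$ on a minimal model. Put
\[H=\ker\bigl(M\to E(\F_p)\otimes\Zp\bigr),\qquad a(P)=t(P)/p\bmod p\quad(P\in\Ehat(p\Zp)).\]
The map $a$ induces a homomorphism $H\to\F_p$. When this is non-zero, its kernel in $H/pH$ is the \emph{natural line} of \cite{BCMR}. It does not involve $K$, and yet in nearly all the examples of \cite{BCMR} it is the reduction of $L_K\cap H$ for most $K$.

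\subsection{Results}
\emph{Equidistribution.} Our first result is that the conjecture is false.

\begin{introtheorem}[Propositions~\ref{prop:adjacent}, \ref{prop:descent}]\label{thm:A}
Let $E_0,E_1,E_2$ be the twists by $-47$ of the three elliptic curves of conductor $11$. Each has algebraic and analytic rank two, no rational $5$-torsion and finite $\Sha[5^\infty]$, and $5$ is a good ordinary non-anomalous prime for each. The same fields $K$ have shadow lines for all three curves.

For every finite set of such fields, at least two of the three curves have the following property: one of the six lines modulo $5$ receives at least half of the shadow lines. Hence the conjecture fails for at least two of the pairs $(E_i,5)$, however the fields are ordered.
\end{introtheorem}

The space $V_K$ is invariant under isogeny, while the notion of uniform distribution depends on a lattice. More generally, we show that the conjecture cannot hold for both of two $p$-isogenous curves with equal regulators.

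\emph{The height modulo $\Zp$.} Shadow lines are computed as kernels of the anticyclotomic height pairing $\langle\ ,\ \rangle$, which we normalise in \S\ref{ss:heights} by an id\`ele class character $\rho$ with image $\Zp$. For $\ell\mid N$, let $p^{k_\ell}$ be the $p$-part of the Tamagawa number $c_\ell$, and fix a surjection $m_\ell\colon E(\Q_\ell)\to\Z/p^{k_\ell}$ factoring through the component group. Let $m_p\colon E(\Qp)\to\F_p$ be a surjection factoring through $E(\F_p)$ if $p$ is anomalous, and zero otherwise. Choose primes $\fp\mid p$ and $\fl\mid\ell$ of $K$, and use them to evaluate $m_p$ and $m_\ell$ on $E(K)$. Let $R$ generate, modulo torsion, the group $E(K)^-$ of points on which complex conjugation acts as $-1$.

\begin{introtheorem}[\S\ref{sec:polar}]\label{thm:B}
There are units $u_p,u_\ell\in\Zp^\times$, independent of $K$, such that for every admissible $K$ and every $P\in H$
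\begin{equation}\label{eq:polar}
\begin{split}
\langle P,R\rangle\equiv{}&u_p\,\rho_\fp(1+p)\,\frac{a(P)\,m_p(R)}{p}\\
&+\sum_{\ell\mid N}u_\ell\,\rho_\fl(\ell)\,\frac{m_\ell(P)\,m_\ell(R)}{p^{k_\ell}}\pmod{\Zp}.
\end{split}
\end{equation}
\end{introtheorem}

\emph{Anomalous primes.} The first term of \eqref{eq:polar} produces the natural line.

\begin{introtheorem}[\S\ref{ss:anomalous}]\label{thm:C}
Assume that $p$ is anomalous, that $p\nmid\prod_\ell c_\ell$ and that the natural line is defined. For admissible $K$, the pairing $\langle\,\cdot\,,R\rangle$ is non-integral on $H$ if and only if
\begin{enumerate}
\item[(i)] $\fp$ is totally ramified in $K_\infty$, as it is when $p$ does not divide the class number of $K$, and
\item[(ii)] the reduction of $R$ modulo $\fp$ has order divisible by $p$.
\end{enumerate}
If these conditions hold and $V_K\ne0$, then $K$ has a shadow line, and the image of $L_K\cap H$ in $H/pH$ is the natural line.
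\end{introtheorem}

\emph{Tamagawa numbers.} The other terms give a congruence at non-anomalous primes, with no isogeny required.

\begin{introtheorem}[\S\ref{ss:tamagawa}]\label{thm:D}
Assume that $p$ is not anomalous. Let $\ell\mid N$ and $1\le j\le k_\ell$ be such that $k_{\ell'}\le k_\ell-j$ for every other prime $\ell'\mid N$, and assume that $m_\ell$ is surjective on $E(\Q)$. Let $K$ be admissible with $V_K\ne0$. If $\fl$ is inert in $K_\infty$ and $m_\ell(R)$ is a unit, then $K$ has a shadow line and
\[L_K+p^jM=\{P\in M: m_\ell(P)\equiv0\bmod p^j\}.\]
\end{introtheorem}

In \S\ref{ss:example} we give a curve with surjective mod $3$ representation that satisfies the hypotheses on $E$.

\subsection{Relation to previous work}
Shadow lines were introduced in \cite{MR} and first computed in \cite{BCLMN}. The module $H$, the natural line and all the numerical data quoted here come from \cite{BCMR}. Its authors conjecture that verifiable conditions on $K$ force the congruence with the natural line, and they prove the congruence when $U_K$ is not divisible by $p$ in $H$. Theorem~\ref{thm:C} gives verifiable conditions and needs no information on the divisibility of $U_K$. They also exclude curves with a $p$-isogeny from their refined conjecture at anomalous primes; their conjecture at non-anomalous primes carries no such restriction.

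That anomalous primes and component groups govern the denominators of $p$-adic heights goes back to Mazur \cite{Mazur72} and to Mazur and Tate \cite{MT83}. Our local term at a bad prime is the classical relation between N\'eron's symbol and Grothendieck's pairing; see \cite{BL}. At $p$ we use Serre's map from $p$-torsion divisor classes to logarithmic differentials \cite{Serre}, which is also the basis of R\"uck's algorithm for discrete logarithms \cite{Ruck}. Descent on the twists of $X_0(11)$ by means of class groups is due to Mazur \cite{Mazur79}.

\subsection{Organisation}
Section~\ref{sec:setting} recalls the height pairing. Theorem~\ref{thm:A} is proved in Section~\ref{sec:isogeny}, Theorem~\ref{thm:B} in Section~\ref{sec:polar}, and Theorems~\ref{thm:C} and~\ref{thm:D} in Section~\ref{sec:congruences}. Section~\ref{sec:evidence} compares Theorem~\ref{thm:C} with the published data, and Section~\ref{sec:final} lists what is left open.

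\section{Setting}\label{sec:setting}

\subsection{Heights}\label{ss:heights}
Fix a minimal Weierstrass model of $E$ and an admissible field $K$, with complex conjugation $\tau$. Since the bad primes split, the model remains minimal over $K$. Let $\rho=\sum_v\rho_v$ be the id\`ele class character obtained from the Artin map and an isomorphism $\mathrm{Gal}(K_\infty/K)\simeq\Zp$. It is unramified outside $p$, and $\rho\circ\tau=-\rho$.

Let $\sigma(t)\in t+t^2\Zp[[t]]$ be the sigma function of Mazur and Tate \cite[Thm.~3.1]{MT91}. We use the standard local decomposition of the canonical $p$-adic height; see \cite[\S2]{MT83} and \cite[\S2]{MST}. For each finite place $v$ of $K$ there is a continuous function $\lambda_v\colon E(K_v)\setminus\{O\}\to\Qp$ with the following properties.
\begin{enumerate}
\item[(H1)] If $v\mid p$, then $\lambda_v(X)=\rho_v(\sigma(t(X)))$ on the kernel of reduction. If $v\nmid p$, then $\lambda_v=\rho_v(\pi_v)\,\nu_v$. Here $\pi_v$ is a uniformiser, and $\nu_v$ is N\'eron's $\Q$-valued local height, normalised to equal the integer $\frac12\max(0,-\ord_vx(X))$ at points of non-singular reduction.
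\item[(H2)] If $g\in K_v(E)^\times$ has divisor $\sum n_i(Q_i)$ with $Q_i\in E(K_v)$, then
\[\sum_i n_i\lambda_v(X-Q_i)-\rho_v(g(X))\]
is independent of $X$.
\item[(H3)] The sum $h=\sum_v\lambda_v$, with $h(O)=0$, is a quadratic form on $E(K)$, and $\lambda_{\tau v}(\tau X)=-\lambda_v(X)$.
\end{enumerate}
We put $\langle P,Q\rangle=h(P+Q)-h(P)-h(Q)$ and extend it $\Qp$-bilinearly. Other normalisations multiply the pairing by a non-zero constant. The space $V_K$ lies in its radical \cite[Prop.~4.5.2]{MT83}.

\subsection{The shadow line as a kernel}
By the theorem of Gross, Zagier and Kolyvagin, $E(K)^-$ has rank one. By (H3), $\langle\tau P,\tau Q\rangle=-\langle P,Q\rangle$, so the pairing vanishes on each eigenspace of $\tau$. It is therefore determined by the linear form
\[f_K=\langle\,\cdot\,,R\rangle\colon M\to\Qp .\]

\begin{lemma}\label{lem:kernel}
Suppose that $V_K\ne0$ and that $f_K(H)=p^{-k}\Zp$ for some $k\ge1$. Then $K$ has the shadow line $L_K=\ker f_K$, and for $1\le j\le k$
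\[(L_K\cap H)+p^jH=\{P\in H: p^kf_K(P)\equiv0\bmod p^j\}.\]
\end{lemma}
\begin{proof}
Since $f_K\ne0$, a vector $P+cR$ with $P\in E(\Q)\otimes\Qp$ lies in the radical exactly when $c=0$ and $f_K(P)=0$. So the radical is a line in $E(\Q)\otimes\Qp$, and it equals its non-zero subspace $V_K$. The map $p^kf_K\colon H\to\Zp$ is surjective with kernel $L_K\cap H$. Hence $H=(L_K\cap H)\oplus\Zp Y$ with $p^kf_K(Y)=1$, and the formula follows.
\end{proof}

\section{Isogenies and the failure of equidistribution}\label{sec:isogeny}

\subsection{Adjacent lattices}
Let $\varphi\colon E'\to E$ be a $\Q$-isogeny of degree $p$, where $E'(\Q)[p]=0$, and put $M'=E'(\Q)\otimes\Zp$. Then $pM\subset\varphi M'\subset M$. Since $\varphi$ multiplies N\'eron--Tate heights by $p$,
\[[M:\varphi M']^2\,\Reg(E)=p^2\,\Reg(E').\]
Thus the index is $p$ exactly when the two regulators are equal. In that case the two curves carry distinguished lines modulo $p$,
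\[\mathcal D=\varphi M'/pM\subset M/pM,\qquad \mathcal D'=\varphi^{-1}(pM)/pM'\subset M'/pM'.\]

\begin{proposition}\label{prop:adjacent}
A field $K$ has a shadow line $L_K$ for $E$ if and only if it has a shadow line $L'_K$ for $E'$. If $[M:\varphi M']=p$, then for every such $K$ exactly one of the following holds: $L_K$ reduces to $\mathcal D$, or $L'_K$ reduces to $\mathcal D'$. In particular, the shadow lines cannot be uniformly distributed for both curves.
\end{proposition}
\begin{proof}
Isogenous curves have the same admissible fields. Both $\varphi$ and its dual commute with the norm maps, so they preserve universal norms, and their composite is multiplication by $p$. Hence the $\tau$-equivariant isomorphism $\varphi\colon E'(K)\otimes\Qp\to E(K)\otimes\Qp$ identifies the two spaces $V_K$. This proves the first assertion.

Use $\varphi$ to regard $M'$ as a sublattice of $M$ of index $p$, and let $X$ generate $L_K$, so that $X\notin pM$. If $X\in M'$, then $L_K$ reduces to $\mathcal D$, while $L'_K=\Zp X$ does not reduce to $\mathcal D'=pM/pM'$. If $X\notin M'$, then $L_K$ does not reduce to $\mathcal D$, while $L'_K=\Zp\,pX$ reduces to $\mathcal D'$.

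In any finite set of fields, the frequencies of $\mathcal D$ and $\mathcal D'$ therefore add up to $1$. Uniform distribution for both curves would make this sum tend to $2/(p+1)<1$.
\end{proof}

\begin{remark}
In computations one defines the shadow line as $\ker f_K$, provided that $f_K\ne0$. The proposition holds for this definition too, because $\varphi$ multiplies the height pairing by $p$. The same is therefore true of Theorem~\ref{thm:A}.
\end{remark}

\subsection{The twists by $-47$}
The curve $X_0(11)$ is $y^2+y=x^3-x^2-10x-20$, and its $5$-torsion is $\Z/5\oplus\mu_5$. Let $\chi$ be the quadratic character of $k=\Q(\sqrt{-47})$. This field has class number $5$, and the primes $5$ and $11$ are inert in it. The twist of $X_0(11)$ by $\chi$ is
\[E_0\colon\ -47w^2=F(x),\]
where
\[F(x)=4x^3-4x^2-40x-79=4(x+1)(x+2)(x-4)-47 .\]
We have $E_0[5]=W_1\oplus W_2$, with $W_1=\F_5(\chi)$ and $W_2=\mu_5\otimes\chi$. The other two curves are $E_1=E_0/W_2$, which is the twist of $X_1(11)$, and $E_2=E_0/W_1$. For $i=1,2$, let $\varphi_i\colon E_i\to E_0$ be the dual of the quotient map. Its kernel is isomorphic to $W_i$.

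\begin{proposition}\label{prop:descent}
The group $E_0(\Q)$ has rank two, and $\Sha(E_0/\Q)[5]=0$. The subgroups $\varphi_1E_1(\Q)$ and $\varphi_2E_2(\Q)$ of $E_0(\Q)$ are distinct and have index $5$.
\end{proposition}
\begin{proof}
\emph{Two independent points.} The points $P=(-2,1)$ and $Q=(-1,1)$ lie on $E_0$. Let $q$ be an odd prime of good reduction and $e$ a root of $F$ modulo $q$. The usual $2$-descent map of the reduced curve gives a homomorphism $E_0(\Q)\to\{\pm1\}$. Its value at a $q$-integral point with $x\not\equiv e$ is the Legendre symbol of $-47(x-e)$.

As $F(1)=-7\cdot17$ and $F(2)=-11\cdot13$, we may take $(q,e)=(7,1)$ and $(13,2)$. For the first pair, $-47(x-e)$ is $1$ at $P$ and $3$ at $Q$ modulo $7$. For the second, it is $6$ at $P$ and $11$ at $Q$ modulo $13$. So $P\mapsto(+1,-1)$ and $Q\mapsto(-1,-1)$, and the two points are independent in $E_0(\Q)/2E_0(\Q)$. Since $F$ has no root modulo $3$, there is no rational $2$-torsion, and the rank is at least two.

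\emph{The Selmer group of $\varphi_1$.} Restriction embeds $H^1(\Q,W_1)$ in $\mathrm{Hom}(G_k,\Z/5)$. Over $k$ the isogeny $\varphi_1$ becomes $X_1(11)\to X_0(11)$. Its kernel is generated by the point $(0,0)$ of $y^2+y=x^3-x^2$, which has order $5$ modulo every prime of good reduction, including $5$. So the isogeny is \'etale away from $11$, and Selmer classes give characters of $G_k$ unramified outside $11$.

Since $11\equiv1\pmod5$ and $\chi(11)=-1$, neither $W_1$ nor its Cartier dual $W_2$ has invariants over $\Q_{11}$. Local duality and the Euler characteristic formula give $H^1(\Q_{11},W_1)=0$. The characters are therefore everywhere unramified, and the Selmer group has order at most $5$.

\emph{The Selmer group of $\varphi_2$.} By Kummer theory, $H^1(\Q,W_2)$ is the group of classes $\alpha\in k^\times/k^{\times5}$ with $\alpha\bar\alpha\in k^{\times5}$. For a Selmer class, good reduction over $k$ shows that the valuation of $\alpha$ is divisible by $5$ at every prime not dividing $55$. The relation $\alpha\bar\alpha\in k^{\times5}$ gives the same conclusion at the inert primes $5$ and $11$. Hence $(\alpha)=\mathfrak a^5$ for an ideal $\mathfrak a$. The units of $k$ are $\pm1$, so $\alpha\mapsto[\mathfrak a]$ embeds the Selmer group in the class group. Its order is again at most $5$.

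\emph{Conclusion.} Let $\delta_i\colon E_0(\Q)\to H^1(\Q,W_i)$ be the coboundary map of $\varphi_i$, with kernel $\varphi_iE_i(\Q)$. Both globally and locally, the Kummer map for multiplication by $5$ is $(\delta_1,\delta_2)$. So the $5$-Selmer group of $E_0$ embeds in the product of the two groups just bounded, which has order at most $25$. It contains $E_0(\Q)/5E_0(\Q)$, which has order at least $25$. Hence the rank is two, $\Sha(E_0/\Q)[5]=0$, and $(\delta_1,\delta_2)$ maps $E_0(\Q)$ onto a product of two groups of order $5$. The kernels of $\delta_1$ and $\delta_2$ are thus distinct and of index $5$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
The three curves have conductor $11\cdot47^2=24299$. Since $a_5(X_0(11))=1$ and $\chi(5)=-1$, they have $a_5=-1$, so $5$ is ordinary and not anomalous. They have no rational $5$-torsion, because $W_1$ and $W_2$ are non-trivial Galois modules. By Proposition~\ref{prop:descent} and invariance under isogeny, they have rank two and finite $\Sha[5^\infty]$. Their analytic rank is two by Cremona's tables \cite{Cremona}, which verify that analytic and algebraic ranks agree for all curves in this range of conductors.

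Fix a non-empty finite set of fields with shadow lines. By Proposition~\ref{prop:descent}, the isogenies $\varphi_1$ and $\varphi_2$ determine two different lines $\mathcal D_1,\mathcal D_2$ in $E_0(\Q)\otimes\F_5$. Let $x_i$ be the frequency of $\mathcal D_i$ for $E_0$, so that $x_1+x_2\le1$. By Proposition~\ref{prop:adjacent}, the distinguished line of $E_i$ has frequency $1-x_i$.

If $x_1,x_2\le\frac12$, then $E_1$ and $E_2$ each have a line of frequency at least $\frac12$. If $x_1>\frac12$, then $x_2<\frac12$, and the same holds for $E_0$ and $E_2$. The case $x_2>\frac12$ is symmetric.

If the conjecture held for two of the curves, all their frequencies would be close to $\frac16$ once enough fields were included. This contradicts the previous paragraph.\qed

\section{The anticyclotomic height modulo $\Zp$}\label{sec:polar}

\subsection{Local pairings}
Let $\bar\lambda_v$ be the reduction of $\lambda_v$ modulo $\Zp$. By (H1) it vanishes near $O$, so setting $\bar\lambda_v(O)=0$ makes it a locally constant function $E(K_v)\to\Qp/\Zp$. Put
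\[b_v(P,Q)=\bar\lambda_v(P+Q)-\bar\lambda_v(P)-\bar\lambda_v(Q).\]

\begin{lemma}\label{lem:bilinear}
The map $b_v$ is bilinear, and $\langle P,Q\rangle\equiv\sum_vb_v(P,Q)\pmod{\Zp}$ on $E(K)$. If $v\nmid pN$, then $b_v=0$.
\end{lemma}
\begin{proof}
Apply (H2) to the principal divisor $(-P-Q)-(-P)-(-Q)+(O)$. Since $\rho_v$ has values in $\Zp$, the function
\[X\mapsto\bar\lambda_v(X+P+Q)-\bar\lambda_v(X+P)-\bar\lambda_v(X+Q)+\bar\lambda_v(X)\]
is constant outside a finite set. Being locally constant, it is constant everywhere. Comparing its values at $X$ and at $O$ gives $b_v(X+P,Q)=b_v(X,Q)+b_v(P,Q)$. The other two assertions follow from (H3) and (H1).
\end{proof}

\subsection{Primes of bad reduction}
\begin{lemma}\label{lem:bad}
Let $\ell\mid N$. There is $w_\ell\in\Zp^\times$, independent of $K$, such that
\[b_\fl(P,Q)=w_\ell\,\rho_\fl(\ell)\,m_\ell(P)\,m_\ell(Q)/p^{k_\ell}\qquad(P,Q\in E(\Q_\ell)).\]
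\end{lemma}
\begin{proof}
By (H1), $b_\fl$ vanishes when both points have non-singular reduction. Such points form a subgroup of index $c_\ell$, and $b_\fl$ takes values in a $p$-primary group. Hence $b_\fl=0$ if $p\nmid c_\ell$.

If $p\mid c_\ell$, then either the reduction is split of type $\mathrm I_n$ with $n=c_\ell$, or $p=c_\ell=3$ and the type is $\mathrm{IV}$ or $\mathrm{IV}^*$. The values of $\nu_\fl$ are given in \cite[Thm.~5.2]{Silverman}.

For type $\mathrm I_n$ one has $\nu_\fl=-i(n-i)/2n$ on the $i$-th component, $0<i<n$. As $p$ is odd, this is $i^2/2n$ modulo $\Zp$. So $b_\fl=\rho_\fl(\ell)\,ii'/n$ on the components $i$ and $i'$.

For types $\mathrm{IV}$ and $\mathrm{IV}^*$, the value of $\nu_\fl$ on both non-identity components is $-\frac13$ and $-\frac23$ respectively. For a point $P$ on such a component, $b_\fl(P,P)$ is then $\rho_\fl(\ell)/3$ and $2\rho_\fl(\ell)/3$ respectively. In each case the formula follows.
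\end{proof}

\subsection{The prime $p$}
\begin{lemma}\label{lem:p}
There is $w_p\in\Zp^\times$, independent of $K$, such that
\[b_\fp(P,Q)=w_p\,\rho_\fp(1+p)\,a(P)\,m_p(Q)/p\qquad(P\in\Ehat(p\Zp),\ Q\in E(\Qp)).\]
\end{lemma}
\begin{proof}
By (H1), $b_\fp$ vanishes when both points lie in $\Ehat(p\Zp)$. So $b_\fp(P,\cdot)$ factors through $E(\F_p)\otimes\Zp$. This group is trivial if $p$ is not anomalous, and otherwise it has order $p$ by Hasse's bound. It is thus enough to treat one point $Q$ whose reduction $\bar Q$ has order $p$.

\emph{A unit power series.} Put $S=pQ\in\Ehat(p\Zp)$ and $s=t(S)$. Let $g\in\Qp(E)$ have divisor
\[p\,(-Q)-(-S)-(p-1)(O).\]
Scale $g$ so that it is a unit at the generic point of the special fibre. Its reduction $\bar g$ then has divisor $p(-\bar Q)-p(O)$.

Write $\oplus$ for the formal group law. The completed local ring of the model at the origin of the special fibre is $\Zp[[t]]$. The sections $O$ and $-S$ are cut out there by $t$ and $t\oplus s$, and the section $-Q$ does not pass through this point. Since $\sigma(t)/t$ is a unit,
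\[G(t)=g(t)\,\sigma(t\oplus s)\,\sigma(t)^{p-1}\in\Zp[[t]]^\times .\]
By (H2) and (H1) there is a constant $C$ such that
\[p\,\lambda_\fp(X+Q)=\rho_\fp\bigl(G(t(X))\bigr)+C\]
for $X\in\Ehat(p\Zp)\setminus\{O,-S\}$. By continuity this holds on all of $\Ehat(p\Zp)$.

Put $c=G'(0)/G(0)\in\Zp$. Then $G(t(P))/G(0)\equiv1+c\,t(P)\pmod{p^2}$. Moreover $\rho_\fp(1+pz)\equiv z\,\rho_\fp(1+p)\pmod p$ for $z\in\Zp$. Hence
\[p\bigl(\lambda_\fp(P+Q)-\lambda_\fp(Q)\bigr)\equiv c\,\rho_\fp(1+p)\,a(P)\pmod p .\]
As $\bar\lambda_\fp(P)=0$, this gives $b_\fp(P,Q)=c\,\rho_\fp(1+p)\,a(P)/p$.

\emph{The constant is a unit.} Modulo $p$ we have $s=0$, so $\bar G=\bar g\,\bar\sigma^{\,p}$ and $d\bar G/\bar G=d\bar g/\bar g$. The differential $d\bar g/\bar g$ is regular on the reduced curve, because all multiplicities in the divisor of $\bar g$ are divisible by $p$. It is not zero: otherwise $\bar g$ would be a $p$-th power, and $(-\bar Q)-(O)$ would be principal. A non-zero regular differential on an elliptic curve vanishes nowhere. Evaluating at the origin gives $c\not\equiv0\pmod p$.

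Finally, $c$ does not depend on $K$, and $m_p(Q)\ne0$. We take for $w_p$ any lift of $c/m_p(Q)\in\F_p^\times$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Both sides of \eqref{eq:polar} are $\Zp$-linear in $P$, and $H$ is spanned by $E(\Q)\cap\Ehat(p\Zp)$. So we may take $P$ in this group. By Lemma~\ref{lem:bilinear}, only the places dividing $pN$ contribute to $\langle P,R\rangle$ modulo $\Zp$, and these come in pairs $v\ne\tau v$. By (H3),
\[b_{\tau v}(P,R)=-b_v(\tau P,\tau R)=-b_v(P,-R)=b_v(P,R).\]
Thus
\[\langle P,R\rangle\equiv2\,b_\fp(P,R)+2\sum_{\ell\mid N}b_\fl(P,R)\pmod{\Zp}.\]
Lemmas~\ref{lem:bad} and~\ref{lem:p} give \eqref{eq:polar}, with $u_p=2w_p$ and $u_\ell=2w_\ell$.\qed

\section{Congruences for shadow lines}\label{sec:congruences}

\subsection{Anomalous primes}\label{ss:anomalous}
\begin{proof}[Proof of Theorem~\ref{thm:C}]
All the $k_\ell$ are zero. By Theorem~\ref{thm:B}, $pf_K$ is integral on $H$, and there
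\[pf_K\equiv u_p\,\rho_\fp(1+p)\,m_p(R)\cdot a\pmod p .\]
The map $a$ is non-zero on $H$ by hypothesis. So $f_K$ is non-integral on $H$ exactly when $\rho_\fp(1+p)$ is a unit and $m_p(R)\ne0$.

The second condition is (ii). The inertia group of $\fp$ in $\mathrm{Gal}(K_\infty/K)=\Zp$ is generated by $\rho_\fp(1+p)$, so the first condition is (i). If $p$ does not divide the class number, then $K_1/K$ is ramified at a prime above $p$. It is then ramified at both, as $K_1/\Q$ is Galois, and (i) holds.

Under (i) and (ii) we have $f_K(H)=p^{-1}\Zp$. Lemma~\ref{lem:kernel} with $j=k=1$ gives $(L_K\cap H)+pH=\ker(a|_H)$, as required.
\end{proof}

\subsection{Tamagawa numbers}\label{ss:tamagawa}
\begin{proof}[Proof of Theorem~\ref{thm:D}]
Here $H=M$ and $m_p=0$. Multiply \eqref{eq:polar} by $p^{k_\ell}$. The terms with $\ell'\ne\ell$ and the ambiguity $\Zp$ become divisible by $p^j$. So $p^{k_\ell}f_K$ is integral on $M$, and
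\[p^{k_\ell}f_K\equiv u_\ell\,\rho_\fl(\ell)\,m_\ell(R)\cdot m_\ell\pmod{p^j}.\]
The element $\rho_\fl(\ell)$ generates the decomposition group of $\fl$, so it is a unit when $\fl$ is inert in $K_\infty$. The coefficient of $m_\ell$ is therefore a unit. Since $m_\ell$ is surjective on $M$, we get $f_K(M)=p^{-k_\ell}\Zp$, and Lemma~\ref{lem:kernel} gives the result.
\end{proof}

\subsection{A curve without $3$-isogenies}\label{ss:example}
Let $p=3$ and
\[E\colon\ y^2=x^3+2x^2-8x+1,\qquad\Delta=2^4\cdot19\cdot103 .\]
Tate's algorithm gives type $\mathrm{IV}$ at $2$ with $c_2=3$, so $N=7828$ and $c_{19}=c_{103}=1$. The point $(0,1)$ has singular reduction at $2$, so $m_2$ is surjective on $E(\Q)$.

The cubic is irreducible, and it has the roots $e=-1$ modulo $5$ and $e=3$ modulo $11$. The Legendre symbols of $x-e$ at these primes are $(+1,-1)$ for the point $(0,1)$ and $(-1,-1)$ for the point $(2,1)$. As in Proposition~\ref{prop:descent}, the rank is at least two. By \cite{Cremona}, the only curve of larger rank and conductor below $10^4$ has conductor $5077$, so the algebraic and analytic ranks of $E$ are two.

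We have $\#E(\F_3)=5$, so $3$ is ordinary and not anomalous. Also $\#E(\F_5)=8$, and the Frobenius polynomial $X^2+2X+5$ is irreducible modulo $3$. Hence $E[3]$ is irreducible. Inertia at $19$ acts through an element of order $3$, so the mod $3$ representation is surjective.

Theorem~\ref{thm:D} applies with $\ell=2$ and $j=1$. Consider the admissible fields with $V_K\ne0$ for which the primes above $2$ are inert in $K_\infty$ and $R$ has singular reduction at these primes. All of them have the same shadow line modulo $3$.

\section{Numerical evidence}\label{sec:evidence}

This section is heuristic, and no proof depends on it. Suppose that conditions (i) and (ii) of Theorem~\ref{thm:C} hold independently, each with probability $1-1/p$, and that the line is uniformly distributed in $H/pH$ when one of them fails. The natural line should then have frequency
\begin{equation}\label{eq:model}
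1-\frac{2p-1}{p(p+1)} .
\end{equation}
Table~\ref{tab:data} compares this value with the pooled data of \cite[\S4]{BCMR} for $p\le7$. We omit the two curves 1058.a1 and 6293.d1, which are singled out there as exceptional.

\begin{table}[ht]
\caption{Frequency of the natural line in the data of \cite{BCMR}.}\label{tab:data}
\begin{tabular}{rrrrrr}
\toprule
$p$ & curves & pairs $(E,K)$ & natural line & frequency & value of \eqref{eq:model}\\
\midrule
3 & 6 & 1475 & 944 & 0.64 & 0.58\\
5 & 3 & 768 & 555 & 0.72 & 0.70\\
7 & 1 & 289 & 226 & 0.78 & 0.77\\
\bottomrule
\end{tabular}
\end{table}

For the curve of \S\ref{ss:example}, the same model predicts that one line modulo $3$ has frequency about $0.58$, where the conjecture predicts $0.25$. We have not tested this prediction.

\section{Concluding remarks}\label{sec:final}

\subsection{What is proved and what is not}
Theorem~\ref{thm:A} refutes the conjecture unconditionally. Its only input from machine computation is the analytic rank of one isogeny class, taken from \cite{Cremona}. Theorems~\ref{thm:B}, \ref{thm:C} and~\ref{thm:D} concern one field $K$ at a time. The hypothesis $V_K\ne0$ in the last two serves only to identify $\ker f_K$ with the line of universal norms; the congruences hold for $\ker f_K$ without it.

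\subsection{Limitations}
(1) The proof of Theorem~\ref{thm:A} does not identify two particular curves for which the conjecture fails, and it leaves open whether it fails for all three.

(2) We have no unconditional counterexample without a $p$-isogeny. For the curve of \S\ref{ss:example}, it would be enough to show that the fields described there have upper density greater than $\frac14$ among the admissible fields. We do not prove any lower bound for this density, or for the density of the fields in Theorem~\ref{thm:C}.

\subsection{Questions}
\begin{enumerate}
\item Are the shadow lines uniformly distributed when $E[p]$ is irreducible and $p\nmid\#E(\F_p)\prod_\ell c_\ell$? These conditions remove all the obstructions found here.
\item In the presence of $p$-isogenies, is the limiting distribution a mixture of the uniform measures attached to the lattices of the isogeny class, and with which weights?
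\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BCLMN} J.~S. Balakrishnan, M.~\c{C}iperiani, J.~Lang, B.~Mirza and R.~Newton, \emph{Shadow lines in the arithmetic of elliptic curves}, Directions in Number Theory, Springer, 2016, 33--55.

\bibitem{BCMR} J.~S. Balakrishnan, M.~\c{C}iperiani, B.~Mazur and K.~Rubin, \emph{Shadow line distributions}, arXiv:2409.00891.

\bibitem{BL} S.~Bosch and D.~Lorenzini, \emph{Grothendieck's pairing on component groups of Jacobians}, Invent. Math. \textbf{148} (2002), 353--396.

\bibitem{Cornut} C.~Cornut, \emph{Mazur's conjecture on higher Heegner points}, Invent. Math. \textbf{148} (2002), 495--523.

\bibitem{Cremona} J.~E. Cremona, \emph{The elliptic curve database for conductors to 130000}, Algorithmic Number Theory (ANTS VII), Lecture Notes in Comput. Sci. 4076, Springer, 2006, 11--29.

\bibitem{Mazur72} B.~Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. \textbf{18} (1972), 183--266.

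\bibitem{Mazur79} B.~Mazur, \emph{On the arithmetic of special values of $L$ functions}, Invent. Math. \textbf{55} (1979), 207--240.

\bibitem{MR} B.~Mazur and K.~Rubin, \emph{Studying the growth of Mordell--Weil}, Doc. Math., Extra Volume for K.~Kato (2003), 585--607.

\bibitem{MST} B.~Mazur, W.~Stein and J.~Tate, \emph{Computation of $p$-adic heights and log convergence}, Doc. Math., Extra Volume for J.~Coates (2006), 577--614.

\bibitem{MT83} B.~Mazur and J.~Tate, \emph{Canonical height pairings via biextensions}, Arithmetic and Geometry, Vol.~I, Progr. Math. 35, Birkh\"auser, 1983, 195--237.

\bibitem{MT91} B.~Mazur and J.~Tate, \emph{The $p$-adic sigma function}, Duke Math. J. \textbf{62} (1991), 663--688.

\bibitem{Ruck} H.-G. R\"uck, \emph{On the discrete logarithm in the divisor class group of curves}, Math. Comp. \textbf{68} (1999), 805--806.

\bibitem{Serre} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium Internacional de Topolog\'ia Algebraica, Mexico City, 1958, 24--53.

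\bibitem{Silverman} J.~H. Silverman, \emph{Computing heights on elliptic curves}, Math. Comp. \textbf{51} (1988), 339--358.

\bibitem{Vatsal} V.~Vatsal, \emph{Special values of anticyclotomic $L$-functions}, Duke Math. J. \textbf{116} (2003), 219--261.

\end{thebibliography}

\end{document}
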